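# A short proof of the Peter–Weyl theorem for Iwahori groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feigin, Khoroshkin, Makedonskyi and Orr proved that the algebra of functions on an Iwahori group is filtered by tensor products of standard and costandard modules. They identified these modules with generalized Weyl modules and expressed their characters through nonsymmetric Macdonald polynomials. We give an elementary proof of these results, uniform in all types. The key step uses only $\mathfrak{sl}_2$-theory: an obstruction to projectivity can be carried around a loop of affine reflections and returns in a different degree, so it vanishes.

## 1. The theorem

Let $\Bbbk$ be algebraically closed of characteristic zero. Let $\mathfrak g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n$ be a simple Lie algebra of rank $r$, with weight lattice $P$, Weyl group $W$ and simply connected group $G$. Let $\mathbf I\subset G[[z]]$ be the Iwahori subgroup, and put
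$$\mathcal I=\mathfrak h\oplus\mathfrak r,\qquad \mathfrak r=\mathfrak n\oplus z\mathfrak g[z].$$
Modules are graded by $\hat P=P\oplus\mathbb Z\delta$, where $\delta$ records the $z$-degree. In characters, $x$ records left weights, $y$ records right weights, and $x^\delta=q$.

Graded $\mathcal I$-modules are modules over $\dot U=\bigoplus_{\nu\in P}U(\mathfrak r)1_\nu$, where $1_\nu$ is the projector onto the $\mathfrak h$-weight $\nu$. Since $\mathbf I$ is the semidirect product of a torus and a pro-unipotent group, the bimodule $\Bbbk[\mathbf I]$ is the restricted dual $\dot U^\vee$. We have
$$\operatorname{ch}\dot U=\Pi^{-1}\sum_{\nu\in P}x^\nu y^\nu,\qquad \Pi=(q;q)_\infty^r\prod_{\gamma>0}(x^\gamma;q)_\infty(qx^{-\gamma};q)_\infty .$$

Write $\nu_+$ for the dominant conjugate of $\nu$. In Cherednik's order, $\nu\preceq\eta$ if $\nu_+<\eta_+$ in the dominance order, or if $\nu=u\lambda$ and $\eta=w\lambda$ with $\lambda$ dominant and $u\le w$. For a finite lower set $\Gamma\subset P$ put
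$$\dot U_\Gamma=\dot U/(1_\nu:\nu\notin\Gamma),\qquad \mathcal F_\Gamma=\dot U_\Gamma^\vee\subset\Bbbk[\mathbf I].$$
Thus $\mathcal F_\Gamma$ is the largest left submodule with weights in $\Gamma$. Taking $\Gamma=\{\nu\preceq\eta\}$, define
$$\Delta_\eta=\dot U_\Gamma1_\eta,\qquad \Delta'_\eta=1_\eta\dot U_\Gamma,\qquad A_\eta=1_\eta\dot U_\Gamma1_\eta .$$
The standard module is $\Delta_\eta$, and the costandard module $\nabla_\eta$ is the restricted dual of $\Delta'_\eta$. The proper versions are $\bar\Delta_\eta=\Delta_\eta\otimes_{A_\eta}\Bbbk$ and $\bar\Delta'_\eta=\Bbbk\otimes_{A_\eta}\Delta'_\eta$. The antipode of $\dot U$ sends $1_\nu$ to $1_{-\nu}$ and exchanges left and right modules.

Write $\eta=w\lambda$, with $\lambda=\sum m_j\omega_j$ dominant and $w$ as long as possible. Put $(q)_\eta=\prod_j(q;q)_{n_j}$, where $n_j=m_j$ if $ws_j<w$ and $n_j=m_j-1$ otherwise.

Finally, put $\hat e_\gamma=e_\gamma$ for a root $\gamma>0$ and $\hat e_\gamma=ze_\gamma$ for $\gamma<0$. Consider the following relations on a generator $g$ of weight $\mu$:
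$$(z^k\hat e_\gamma) g=0\ \ (k\ge0)\ \text{ if }\langle\mu,\gamma^\vee\rangle\ge0,\qquad \hat e_\gamma^{\,1-\langle\mu,\gamma^\vee\rangle}g=0\ \text{ if }\langle\mu,\gamma^\vee\rangle<0.\tag{R}$$
Define $\mathbb D_\mu$ by (R) with the last exponent lowered by one for negative $\gamma$. Define $\mathbb U_\mu$ by lowering it for positive $\gamma$ instead. Adding the relation $z\mathfrak h[z]g=0$ gives $D_\mu$ and $U_\mu$. These are the generalized Weyl modules of [FKMO, §4.2].

**Theorem** ([FKMO]).

1. *$A_\eta$ is a polynomial algebra with Hilbert series $1/(q)_\eta$. The modules $\Delta_\eta$ and $\Delta'_\eta$ are free of finite rank over it.*
2. *(Peter–Weyl.) If $\eta$ is maximal in a finite lower set $\Gamma$, multiplication gives an isomorphism $\Delta_\eta\otimes_{A_\eta}\Delta'_\eta\cong\ker(\dot U_\Gamma\to\dot U_{\Gamma\setminus\eta})$. Hence, as bimodules,*
$$\operatorname{gr}\Bbbk[\mathbf I]=\bigoplus_{\eta\in P}\Big(\mathcal F_{\preceq\eta}\Big/\sum_{\nu\prec\eta}\mathcal F_{\preceq\nu}\Big)\cong\bigoplus_{\eta\in P}(\Delta_\eta\otimes_{A_\eta}\Delta'_\eta)^\vee .$$
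3. *(Stratification.) The projective module $\dot U1_\nu$ has a separated filtration by shifts of the $\Delta_\eta$, with graded multiplicities $[y^\nu]\operatorname{ch}\bar\Delta'_\eta$. Restriction along $\dot U\to\dot U_\Gamma$ is fully faithful on derived categories. The analogous statements hold for right modules.*
4. *(Characters.) $\operatorname{ch}\bar\Delta_\eta=E_\eta(x;q,0)$ and $\operatorname{ch}\bar\Delta'_\eta=E_\eta(y;q^{-1},\infty)$, and*
$$\Pi^{-1}\sum_{\nu\in P}x^\nu y^\nu=\sum_{\eta\in P}(q)_\eta^{-1}E_\eta(x;q,0)\,E_\eta(y;q^{-1},\infty).$$
5. *(Presentations.) $\Delta_\eta=\mathbb D_\eta$ and $\bar\Delta_\eta=D_\eta$. The antipode turns $\Delta'_\eta$ and $\bar\Delta'_\eta$ into $\mathbb U_{-\eta}$ and $U_{-\eta}$.*

This is the Iwahori Peter–Weyl theorem of [FKMO], together with its Theorems B and C. There the layer in (2) is written $\nabla_\eta\otimes_{A_\eta}(\Delta_\eta^\vee)^o$ and described as a cocyclic bimodule, so that product is to be read as a cotensor product. By the antipode and restricted duality, (3) also covers injective modules and the dual Cherednik order. The formal Theorem A of [FKMO] is not needed for this, but §9 includes a proof.

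### Earlier work

The finite-dimensional analogue is due to van der Kallen [vdK]. Current groups were treated in [FKhM1], and Iwahori groups of type A in [FMO2]. The proof in [FKMO] is the only one I know in all types. The parahoric sequel [FKhM2] builds on it.

That proof starts from the freeness and character theorems for generalized Weyl modules with characteristics [FM, FMO1, FKM]. Those theorems rest on a decomposition procedure along quantum alcove paths, on rank-two computations, and on the known dimensions of local Weyl modules [FL, N]. The proof then uses the Orr–Shimozono formula [OS], Cherednik's norm formula [C], an Euler pairing on Ext groups, and a criterion for a category to be stratified. Related results in [Kat, NS] use the global bases of extremal weight modules [Kas, BN].

### What is new

The theorem is known, and the contribution here is the proof. It uses none of the results just listed. Freeness of Weyl modules, their Demazure character formula and the norm formula at $t=0$ are all proved below. The main new step is Proposition 6.

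Beyond textbook Lie theory, Coxeter theory and homological algebra, we use three classical facts, each stated where it is needed:

- Garland's identity in $U(\mathfrak{sl}_2[z])$;
- the description of the semi-infinite order as a limit of the Bruhat order;
- for part (5) only, Joseph's presentation of finite-dimensional Demazure modules in rank two.

Several ideas are borrowed. The functors of §3 are Joseph's [J], used at level zero in [Kat, FKM]. Moving weights along affine reflections is familiar from Kashiwara's crystal arguments [Kas]. The eigenvalue argument in §6 is Cherednik's, and has a categorical form in [FKM]. The final dimension count follows [BBCKL, CI, FKMO].

## 2. The affine Weyl group

The group $W_{\rm af}=W\ltimes Q^\vee$ acts on $\hat P$ with $t_\beta\nu=\nu+\langle\nu,\beta\rangle\delta$. The reflection in the root $\gamma+k\delta$ is $s_\gamma t_{-k\gamma^\vee}$. Put $\alpha_0=\delta-\theta$ and $\alpha_0^\vee=-\theta^\vee$, where $\theta$ is the highest root. The index $i$ runs over $0,\dots,r$ and the index $j$ over $1,\dots,r$.

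Norms $|\nu|$, dominance and membership in subsets of $P$ ignore $\delta$. For $\beta\in Q^\vee$, we write $\beta\ge0$ if $\beta$ is a nonnegative combination of the $\alpha_j^\vee$. The letter $\xi$ always denotes a strictly dominant element of $Q^\vee$.

**Walks.** Put $s_i*\nu=s_i\nu$ if $\langle\nu,\alpha_i^\vee\rangle\ge0$, and $s_i*\nu=\nu$ otherwise. A word $(i_1,\dots,i_n)$ is a *walk from $\nu$* if
$$\langle s_{i_{k-1}}\cdots s_{i_1}\nu,\alpha_{i_k}^\vee\rangle\ge0\quad\text{for all }k.$$
For $u,w\in W$, the positive roots $\gamma+k\delta$ made negative by $ut_{-\xi}w^{-1}$ all satisfy $w^{-1}\gamma>0$. So a reduced word for this element, read from right to left, is a walk from every weight in the chamber $wP_+$. This has two consequences.

**(W1)** One can walk from $\nu$ to any weight of $W\nu$, up to a multiple of $\delta$. A *long walk* is a walk to the dominant chamber followed by a reduced word for $w_0$. Applying the operations $s_i*$ along a long walk makes every weight antidominant.

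**(W2)** A reduced word for $t_\xi$ is a walk from every antidominant weight. Its reverse is a walk from every dominant weight.

**The semi-infinite order** on $W_{\rm af}$ is generated by the relations $\sigma<s_{\gamma+k\delta}\sigma$, for positive roots $\gamma+k\delta$ with $\langle\sigma\rho,\gamma^\vee\rangle>0$. It is invariant under right translations.

For given $\sigma,\tau$ and all large $n$, the relation $\tau\le\sigma$ is equivalent to $\tau t_{-n\xi}\le\sigma t_{-n\xi}$ in the ordinary Bruhat order (see [Lu] and [So, §4]). It therefore has the *lifting property*: the maps $\sigma\mapsto\max(\sigma,s_i\sigma)$ and $\sigma\mapsto\min(\sigma,s_i\sigma)$ preserve order.

From the definition, $ut_\beta\le w$ implies $\beta\ge0$ for $u,w\in W$, and the order restricts to the Bruhat order on $W$. For a root $\alpha>0$, the set $C_\alpha(w)=\{w,ws_\alpha\}t_{\mathbb Z\alpha^\vee}$ is a chain. If $w\alpha>0$, this chain reads
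$$\cdots<wt_{\alpha^\vee}<ws_\alpha t_{\alpha^\vee}<w<ws_\alpha<\cdots.\tag{2.1}$$
In particular, $wt_\beta\le w$ if and only if $\beta\ge0$.

**Lemma 1.** *For $w\in W$ and $\beta\ge0$, the set $\{u\in W:ut_\beta\le w\}$ is a lower Bruhat interval. Denote its largest element by $\operatorname{top}(w,\beta)$.*

*Proof.* The set contains $w$. After translating by $t_{-n\xi}$, it suffices to prove the following fact about the ordinary Bruhat order (see also [OR]). If $\tau$ is minimal in $W\tau$, then $Z(\sigma,\tau)=\{u\in W:u\tau\le\sigma\}$ is empty or a lower interval.

Use induction on $\ell(\sigma)$, the case $\sigma=\mathrm{id}$ being clear. Choose a simple reflection $s$ with $\sigma s<\sigma$. Then $u\tau\le\sigma$ if and only if $\min(u\tau,u\tau s)\le\sigma s$. If $\tau s$ is minimal in its coset, then $Z(\sigma,\tau)=Z(\sigma s,\min(\tau,\tau s))$. Otherwise $\tau s=s_j\tau$ for some $j$, by Deodhar's lemma. In that case
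$$Z(\sigma,\tau)=\{u:\min(u,us_j)\in Z(\sigma s,\tau)\},$$
which is again empty or a lower interval. ∎

## 3. Demazure functors and extremal weight spaces

Fix a dominant weight $\lambda=\sum m_j\omega_j$. Fix also a finite $W$-stable lower set $\Sigma$ that contains $\lambda$ but no $\nu$ with $\nu_+>\lambda$. We use two standard facts.

- If $\nu\in\Sigma$, the whole string from $\nu$ to $s_\gamma\nu$ lies in $\Sigma$.
- If $\langle\nu,\gamma^\vee\rangle\ge0$, then $(\nu+\gamma)_+>\nu_+$ and $|\nu+\gamma|>|\nu|$. If moreover $\nu\in W\lambda$, it follows that $\nu+\gamma\notin\Sigma$.

Put
$$S=\dot U_\Sigma,\qquad \varepsilon=\sum_{\mu\in W\lambda}1_\mu,\qquad B=\varepsilon S\varepsilon .$$
For $\mu\in W\lambda+\mathbb Z\delta$, let $\mathbb W_\mu$ be $S1_\mu$, with its generator $g$ placed in weight $\mu$. For $\nu\in\hat P$ write $M[\nu]=\bigoplus_kM_{\nu+k\delta}$, graded by $k$.

Let $\mathfrak s_i\subset\mathfrak g[z^{\pm1}]$ be the copy of $\mathfrak{sl}_2$ attached to $\alpha_i$, with raising operator $e_i$. Write $\mathfrak p_i=\mathcal I+\mathfrak s_i=(\mathfrak h+\mathfrak s_i)\ltimes\mathfrak u_i$.

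For an $S$-module $M$, let $\mathcal D_iM$ be the largest integrable quotient of the $\mathfrak s_i$-module $U(\mathfrak p_i)\otimes_{U(\mathcal I)}M$. It inherits an action of $\mathfrak p_i$ because $\mathfrak u_i$ is integrable. The map $M\to\mathcal D_iM$ is universal among maps to integrable $\mathfrak p_i$-modules. Recall that a weight-preserving map of integrable $\mathfrak s_i$-modules that commutes with $e_i$ commutes with all of $\mathfrak s_i$.

**Lemma 2.** *Let $N=\mathcal D_iM$. Suppose $n=\langle\nu,\alpha_i^\vee\rangle\ge0$, and put $\nu'=\nu-(n+1)\alpha_i=s_i(\nu+\alpha_i)$. Then*
$$M[\nu]/e_i^{n+1}M[\nu']\ \cong\ N[\nu]/e_i^{n+1}N[\nu'].$$
*The right side is naturally a direct summand of $N[\nu]\cong N[s_i\nu]$. The weights of $N$ lie in $\Sigma$. If also $\nu\in W\lambda$, then $M[\nu]\cong N[\nu]$.*

*Proof.* Let $V$ be the simple $(\mathfrak h+\mathfrak s_i)$-module of highest weight $\nu$. A graded $e_i$-linear map $M\to V$ is the same as a functional on $M_\nu$ that kills $e_i^{n+1}M_{\nu'}$. The same holds for $N$, and $M$ and $N$ have the same maps to $V$. This gives the isomorphism. The right side is identified with the space of highest weight vectors in $N[\nu]$. The last two claims follow from the two facts about $\Sigma$. ∎

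**Lemma 3.** $\mathcal D_i\mathbb W_\mu\cong\mathbb W_{s_i*\mu}$.

*Proof.* Let $\kappa=s_i*\mu$ and $n=-\langle\kappa,\alpha_i^\vee\rangle\ge0$. Then $e_i^{n+1}g=0$ in $\mathbb W_\kappa$. So $\mathbb W_\kappa$ is the largest quotient, with weights in $\Sigma$, of the integrable $\mathfrak p_i$-module $U(\mathfrak u_i)\otimes V$, where $V$ is simple of lowest weight $\kappa$.

Split $U(\mathfrak u_i)\otimes V$ into simple $\mathfrak s_i$-modules. If a summand has a weight outside $\Sigma$, then its lowest weight is outside $\Sigma$, and its lowest vector generates it under $e_i$. Hence the kernel of the quotient map is $U(\mathfrak u_i)$ applied to the sum of these summands. This kernel is $\mathfrak p_i$-stable, so $\mathbb W_\kappa$ is an integrable $\mathfrak p_i$-module.

On integrable $\mathfrak p_i$-modules with weights in $\Sigma$, both $\mathbb W_\kappa$ and $\mathcal D_i\mathbb W_\mu$ now represent the functor $N\mapsto N_\kappa\cong N_\mu$. ∎

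To compute $B$ we use the $\mathfrak g[z^{\pm1}]$-module
$$\mathbb V=\bigotimes_j\bigotimes_{k=1}^{m_j}V(\omega_j)[z_{jk}^{\pm1}].$$
Let $A$ be the algebra of polynomials in the $z_{jk}$ that are symmetric in $z_{j1},\dots,z_{jm_j}$ for each $j$. Its Hilbert series is $h_\lambda=\prod_j(q;q)_{m_j}^{-1}$. Put
$$a_j=\prod_kz_{jk},\qquad a^\beta=\prod_ja_j^{\langle\omega_j,\beta\rangle}.$$
Then $A=A'[a_j:m_j>0]$, where $A'$ is generated by the other elementary symmetric functions.

For $\sigma\in W_{\rm af}$, let $v_\sigma\in\mathbb V$ be the tensor product of the extremal vectors of weights $\sigma\omega_j$. Up to scalars, $v_{wt_\beta}=a^\beta v_w$, and the reflection operator of $\mathfrak s_i$ sends $v_\sigma$ to $v_{s_i\sigma}$. Let $\phi_\sigma:\mathbb W_{\sigma\lambda}\to\mathbb V$ be the map sending $g$ to $v_\sigma$.

**Lemma 4** (cf. [CP]). *Let $\mu=w_0\lambda$. Then $\phi_{w_0}$ maps $\mathbb W_\mu[\mu]$ isomorphically onto $Av_{w_0}$, so $\operatorname{End}\mathbb W_\mu=A$. The module $\mathbb W_\mu$ is finitely generated over $A$, and its weights satisfy $\nu_+\le\lambda$.*

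*Proof.* We have $z\mathfrak n_-[z]g=0$, so $\mathbb W_\mu=U(\mathfrak n[z])U(z\mathfrak h[z])g$. All its weights are therefore $\ge\mu$. They form a $W$-stable set by Lemma 3, which gives the last claim.

For $\gamma>0$ define $\Lambda_{\gamma,k}$ by $\sum_k\Lambda_{\gamma,k}X^k=\exp\sum_{n\ge1}(z^n\gamma^\vee)X^n/n$. Garland's identity [G, CP] says that, up to nonzero scalars,
$$(ze_{-\gamma})^ke_\gamma^kg=\Lambda_{\gamma,k}g,\qquad (ze_{-\gamma})^ke_\gamma^{k+1}g=\sum_{l=0}^k(z^le_\gamma)\Lambda_{\gamma,k-l}\,g .$$

For the simple root $\gamma=-w_0\alpha_j$, the first formula gives $\Lambda_{\gamma,k}g=0$ when $k>m_j$. For $k\le m_j$, the element $\Lambda_{\gamma,k}$ acts on $v_{w_0}$, up to sign, as the $k$-th elementary symmetric function of $z_{j1},\dots,z_{jm_j}$. These functions freely generate $A$, which proves the first claim.

By the second formula, the ideal $z^k\mathfrak n[z]$ of $\mathfrak n[z]$ kills the generator of $\mathbb W_\mu\otimes_A\Bbbk$ for large $k$. So this module is a quotient of $U(\mathfrak n[z]/z^k\mathfrak n[z])$ with finitely many $\mathfrak h$-weights. It is thus finite-dimensional, and the graded Nakayama lemma gives finite generation. ∎

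**Lemma 5.** *For $u,w\in W$ there is $d(w,u)\ge0$ such that $ut_\beta\le w$ if and only if $\beta\ge d(w,u)$. The map $\phi_\sigma$ is injective on $\mathbb W_{\sigma\lambda}[u\lambda]$, with image $\sum_{ut_\beta\le\sigma}Av_{ut_\beta}$.*

*Proof.* For each pair $(u,\sigma)$ we prove the second claim, together with the claim that $\{\beta:ut_\beta\le\sigma\}$ is a translate of the positive cone.

Suppose $s_iu>u$, and let $\sigma'=\max(\sigma,s_i\sigma)$. By Lemmas 2 and 3,
$$\mathbb W_{\sigma\lambda}[u\lambda]\cong\mathbb W_{\sigma'\lambda}[u\lambda]\cong\mathbb W_{\sigma'\lambda}[s_iu\lambda].$$
These isomorphisms are compatible with $\phi_\sigma$, $\phi_{\sigma'}$ and the reflection operator on $\mathbb V$. By lifting, $ut_\beta\le\sigma$ if and only if $s_iut_\beta\le\sigma'$. So we may replace $\sigma$ by $\sigma'$, and $u$ by the finite part of $s_iu$.

A long walk from $u\rho$ reduces us to $u=w_0$ and $\sigma\in w_0t_{Q^\vee}$. This case follows from Lemma 4 and the remark after (2.1). ∎

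Thus $B$ acts faithfully on $\varepsilon\mathbb V$, as the matrix algebra
$$B=\bigoplus_{\kappa,\mu\in W\lambda}a^{d(w,u)}A\,E_{\kappa\mu}\qquad(\kappa=u\lambda,\ \mu=w\lambda),\tag{3.1}$$
where the $E_{\kappa\mu}$ are matrix units. In particular, $A$ is central in $B$, and each $1_\kappa B$ is free of finite rank over $A$.

Moreover, *every nonzero map $\mathbb W_\mu\to\mathbb W_\kappa$ has $A$-torsion kernel*. Indeed, composing it with a nonzero map back gives a nonzero element of $A$.

## 4. The key step

Call an $(\mathcal I,B)$-bimodule *admissible* if it is obtained from $S\varepsilon$ by applying a sequence of functors $\mathcal D_i$, with $B$ acting by functoriality. By Lemma 3, such a bimodule is, as a left module, a finite sum of modules $\mathbb W_\mu$.

The central algebra $A$ acts on every such sum and commutes with all homomorphisms. This action agrees with that of $A\subset B$, because the image of $M$ generates $\mathcal D_iM$ over $\mathfrak p_i$.

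**Proposition 6.** *If $M$ is admissible, every $M[\nu]$ is a projective right $B$-module. In the notation of Lemma 2, the map $e_i^{n+1}:M[\nu']\to M[\nu]$ is injective.*

*Proof.* First, the injectivity holds whenever $M[\nu']$ is projective. In that case $M[\nu']$ has no $A$-torsion, so it embeds in $(\mathcal D_iM)[\nu']$. There $e_i^{n+1}$ is injective, since $\langle\nu',\alpha_i^\vee\rangle=-n-2$.

If $\nu\in W\lambda$, repeated use of Lemma 2 identifies $M[\nu]$ with a shift of some $1_\kappa B$, which is projective.

For the other $\nu\in\Sigma$, use descending induction on $|\nu|$, for all admissible $M$ at once. Let $\bar B=\bigoplus_\mu\Bbbk1_\mu$ be the quotient of $B$ by its graded radical. By the graded Nakayama lemma, it suffices to show that
$$T(M,\nu)=\operatorname{Tor}_1^B(M[\nu],\bar B)$$
vanishes.

Suppose $n=\langle\nu,\alpha_i^\vee\rangle\ge0$. Since $|\nu'|>|\nu|$, the module $M[\nu']$ is projective. So there is an exact sequence
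$$0\to M[\nu']\xrightarrow{\ e_i^{n+1}\ }M[\nu]\to Y\to0 .$$
By Lemma 2, $Y$ is a direct summand of $(\mathcal D_iM)[s_i\nu]$. We obtain a degree-preserving injection
$$T(M,\nu)\hookrightarrow T(\mathcal D_iM,s_i\nu).\tag{4.1}$$

Apply (4.1) along a long walk from $\nu$. This reduces us to the case where $\nu$ is antidominant and $M$ is a sum of shifts of $\mathbb W_{w_0\lambda}$. Then $M=\mathbb W_{w_0\lambda}\otimes_AF$, where $F=M[w_0\lambda]$ is an $A$-free right $B$-module. The module $M$ is finitely generated over the noetherian ring $B$ by Lemma 4, so $T(M,\nu)$ is finite-dimensional.

Now apply (4.1) along a reduced word for $t_\xi$. By (W2) and Lemma 3, $M$ becomes $\mathbb W_{t_\xi w_0\lambda}\otimes_AF$. This is the same bimodule, with degrees raised by $\langle w_0\lambda,\xi\rangle$. Meanwhile $\nu$ becomes $\nu+\langle\nu,\xi\rangle\delta$. Hence $T(M,\nu)$ has an injective endomorphism of degree
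$$\langle\nu-w_0\lambda,\xi\rangle .$$
Since $\nu\notin W\lambda$, we can choose $\xi$ so that this degree is nonzero. A finite-dimensional graded space with such an endomorphism is zero. ∎

Put $\chi_\mu=\operatorname{ch}\mathbb W_\mu$, and let
$$\pi_if=\frac{f-x^{-\alpha_i}s_if}{1-x^{-\alpha_i}}$$
be the Demazure operator.

**Corollary 7.** *The module $\mathbb W_\mu$ is free of finite rank over $A$. Its weights satisfy $\nu_+\le\lambda$, so it does not depend on $\Sigma$. Moreover $\pi_i\chi_\mu=\chi_{s_i*\mu}$.*

*Proof.* Each weight space of $S\varepsilon$ is a sum of shifts of the $1_\kappa B$, so $\mathbb W_\mu$ is free over $A$. It therefore embeds in a shift of $\mathbb W_{w_0\lambda}$, and Lemma 4 applies.

Let $M=\mathbb W_\mu$. By Lemma 2 and the injectivity in Proposition 6, the highest weight $\nu$ occurs in $\mathcal D_iM$ with multiplicity $\dim M_\nu-\dim M_{\nu'}$. This says exactly that $\operatorname{ch}\mathcal D_iM=\pi_i\operatorname{ch}M$. ∎

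By the antipode, each $\varepsilon S1_\nu$ is likewise a finitely generated projective left $B$-module.

## 5. Standard modules

Proposition 6 reduces the structure of standard modules to that of the monomial algebra (3.1). We need one combinatorial lemma. A decomposition of this kind was obtained in [NS] using the quantum Bruhat graph.

**Lemma 8.** *The set $\{\beta\ge0:\operatorname{top}(w,\beta)=u\}$ is empty or equal to $d(w,u)+\sum_{j:\,us_j<u}\mathbb Z_{\ge0}\alpha_j^\vee$.*

*Proof.* The function $\operatorname{top}(w,\beta)$ increases with $\beta$. So the set, if nonempty, has least element $d(w,u)$. It remains to show that, when $\operatorname{top}(w,\beta)=u$,
$$\operatorname{top}(w,\beta+\alpha_j^\vee)=u\iff us_j<u .$$
If $us_j>u$, then $us_jt_{\beta+\alpha_j^\vee}<ut_\beta\le w$ by (2.1), so the top increases.

Now let $us_j<u$. Suppose that some $u'\not\le u$ satisfies $d(w,u')\le\beta+\alpha_j^\vee$, and take $u'$ minimal. Choose $k$ with $u's_k<u'$. Then $u's_k\le u$ by minimality. If $k=j$, lifting gives $u'\le u$, a contradiction.

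Suppose $k\ne j$. By Lemma 5, the $j$-th coordinate of $d(w,u')$ is the lowest degree of $\mathbb W_{w\omega_j}[u'\omega_j]$. So it equals the $j$-th coordinate of $d(w,u's_k)$. Hence $d(w,u')\le\beta$, and again $u'\le u$. ∎

Let $a$ be a monomial in the $a_j$ with $m_j>0$, and let $\mu=w\lambda$. Write $a=a^\beta$, taking the coordinates of $\beta$ with $m_j=0$ very large. By Lemma 8, $\operatorname{top}(w,\beta)$ is then longest in its coset modulo the stabilizer of $\lambda$. Put $\operatorname{top}(\mu,a)=\operatorname{top}(w,\beta)\lambda$. Formula (3.1) now says that
$$B\text{ has the }A'\text{-basis }\{aE_{\kappa\mu}:\ \kappa\preceq\operatorname{top}(\mu,a)\}.$$

For $\eta=u\lambda$ with $u$ longest, put $A(\eta)=A'[a_j:m_j>0,\ us_j<u]$. Its Hilbert series is $1/(q)_\eta$. By Lemma 8, the monomials $a$ with $\operatorname{top}(\mu,a)=\eta$ span over $A'$ a free $A(\eta)$-module of rank $0$ or $1$. For $\mu=\eta$, this module is $A(\eta)$ itself.

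The basis element $aE_{\kappa\mu}$ factors as $E_{\kappa\eta}\cdot aE_{\eta\mu}$, where $\eta=\operatorname{top}(\mu,a)$. In any factorization into two basis elements, the middle index is $\preceq\eta$. So for a lower set $\Gamma$, the quotient $B_\Gamma=B/(1_\kappa:\kappa\notin\Gamma)$ has the $A'$-basis
$$\{aE_{\kappa\mu}:\ \kappa\preceq\operatorname{top}(\mu,a)\in\Gamma\}.\tag{5.1}$$
If $\eta\in W\lambda$ is maximal in $\Gamma$, we read off the following.

- $1_\eta B_\Gamma1_\eta=A(\eta)$.
- $B_\Gamma1_\eta$ is free over $A(\eta)$, with basis $E_{\kappa\eta}$ for $\kappa\preceq\eta$.
- $1_\eta B_\Gamma$ is spanned over $A'$ by the $aE_{\eta\mu}$ with $\operatorname{top}(\mu,a)=\eta$, so it is also free over $A(\eta)$.
- These three objects do not depend on $\Gamma$, and multiplication gives
$$B_\Gamma1_\eta\otimes_{A(\eta)}1_\eta B_\Gamma\cong\ker(B_\Gamma\to B_{\Gamma\setminus\eta}).\tag{5.2}$$

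**Proposition 9.** *Part (1) of the Theorem holds. If $\eta$ is maximal in a finite lower set $\Gamma$, then $\dot U_\Gamma1_\eta=\Delta_\eta$ and $1_\eta\dot U_\Gamma=\Delta'_\eta$. Moreover*
$$\operatorname{ch}(S\varepsilon\otimes_B\varepsilon S)=\sum_{\eta\in W\lambda}\operatorname{ch}(\Delta_\eta\otimes_{A_\eta}\Delta'_\eta).\tag{5.3}$$

*Proof.* Take $\lambda=\eta_+$ and $\Sigma=W\Gamma$. By Corollary 7, the weights of $\mathbb W_\eta$ outside $\Gamma$ lie in $W\lambda$. The same holds for $1_\eta S$. Hence
$$\dot U_\Gamma1_\eta=S\varepsilon\otimes_BB_\Gamma1_\eta,\qquad 1_\eta\dot U_\Gamma=1_\eta B_\Gamma\otimes_B\varepsilon S .$$
These modules do not depend on $\Gamma$, and $A_\eta=A(\eta)$. By Proposition 6, the first is a finite sum of shifts of the free $A_\eta$-modules $1_\kappa B_\Gamma1_\eta$. The second is free for the same reason.

Finally, the functor $X\mapsto S\varepsilon\otimes_BX\otimes_B\varepsilon S$ is exact. Applying it to a filtration of $B$ with layers (5.2) gives (5.3). ∎

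## 6. Orthogonality

We now let $\lambda$ vary. Put $\mathbb K=\mathbb Q((q))$. For $f\in\mathbb K[P]$, let $[x^\nu]f\in\mathbb K$ be the coefficient of $x^\nu$, with the convention $[x^{\nu+k\delta}]f=q^{-k}[x^\nu]f$. Define a symmetric pairing by
$$(f,f')=[x^0]\,ff'\Pi .$$
Each $\pi_i$ is self-adjoint, because $\Pi/(1-x^{\alpha_i})$ is $s_i$-invariant and $(1-x^{\alpha_i})\pi_if=s_if-x^{\alpha_i}f$.

Let $H_\mu$ be the span of the $x^\nu$ with $|\nu|\le|\mu|$. It is stable under the $\pi_i$. On each orbit, the matrix $(\operatorname{ch}1_\kappa B1_{\kappa'})$ is unitriangular modulo $q$, hence invertible. So the $\chi_\kappa$ with $\kappa\in P$ and $|\kappa|\le|\mu|$ form a basis of $H_\mu$.

**Proposition 10.** *For all $f\in H_\mu$ we have $(\chi_\mu,f)=[x^{-\mu}]f$.*

*Proof. Step 1: the formula holds up to a factor $c(\mu)\in\mathbb K$ that depends only on $W\mu$.*

Let $\mu\in P$ be antidominant. Then $\pi_j\chi_\mu=\chi_\mu$ for all $j\ge1$. By self-adjointness, $(\chi_\mu,\chi_\kappa)$ depends only on the orbit of $\kappa\in P$. For dominant $\kappa$, self-adjointness and (W2) give
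$$q^{\langle\mu,\xi\rangle}(\chi_\mu,\chi_\kappa)=q^{-\langle\kappa,\xi\rangle}(\chi_\mu,\chi_\kappa)\quad\text{for all }\xi .$$
So $(\chi_\mu,\chi_\kappa)$ is constant for $\kappa\in-W\mu$ and zero otherwise.

For $|\kappa|\le|\mu|$, the coefficient $[x^{-\mu}]\chi_\kappa$ behaves in the same way. Its value on $-W\mu$ is $h_{-\mu}$, since $d(w,\mathrm{id})=0$. Thus the two functionals are proportional on $H_\mu$.

If the formula holds for $\mu$ with factor $c$, and $\langle\mu,\alpha_i^\vee\rangle\ge0$, then
$$(\chi_{s_i\mu},f)=(\chi_\mu,\pi_if)=c\,[x^{-\mu}]\pi_if=c\,[x^{-s_i\mu}]f .$$
The last equality holds because $f$ has no weights of norm greater than $|\mu|$. By (W1), the formula holds with the same factor on the whole orbit.

*Step 2: $c(\lambda+\rho)=c(-\lambda)$ for dominant $\lambda$.*

We compute $(\chi_{\lambda+\rho},x^{-\rho}\chi_{-\lambda})$ in two ways. Since $x^{-\rho}\chi_{-\lambda}\in H_{\lambda+\rho}$, it equals $c(\lambda+\rho)h_\lambda$.

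Since $\chi_{-\lambda}$ is $W$-invariant, it also equals $(\chi_{-\lambda},f)$, where $f=\pi_{w_0}(x^{-\rho}\chi_{\lambda+\rho})$. Here $\pi_{w_0}$ is the product of the $\pi_j$ along a reduced word for $w_0$. This product is Weyl's operator:
$$\pi_{w_0}x^{\nu-\rho}=\frac{\sum_u(-1)^{\ell(u)}x^{u\nu}}{\sum_u(-1)^{\ell(u)}x^{u\rho}} .$$
So $f$ is a combination of irreducible characters with highest weights $\le\lambda$, and it lies in $H_\lambda$. Apply Lemma 5 to the weight $\lambda+\rho$, for which $A'$ has Hilbert series $h_\lambda$. This gives
$$[x^\lambda]f=\sum_u(-1)^{\ell(u)}[x^{u(\lambda+\rho)}]\chi_{\lambda+\rho}=h_\lambda\sum_{\beta\ge0}q^{\langle\lambda+\rho,\beta\rangle}\sum_{u\le\operatorname{top}(\mathrm{id},\beta)}(-1)^{\ell(u)}.$$
For $\beta\ne0$ the interval in the inner sum is nontrivial, by Lemma 8. It is then stable under right multiplication by a simple reflection, so its alternating sum is zero. Thus $[x^\lambda]f=h_\lambda$, and the pairing equals $c(-\lambda)h_\lambda$.

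*Step 3: $c=1$.*

Applying Step 2 twice gives $c(\lambda)=c(\lambda+2\rho)$. So it suffices to show, for each $k$, that $c(\lambda)\equiv1\pmod{q^{k+1}}$ when all $m_j$ are large.

In that case, all weights of $U(\mathcal I)\otimes_{U(\mathfrak h+\mathfrak n[z])}\Bbbk_\lambda$ in degrees at most $k$ are dominant and $\le\lambda$. So this module agrees with $\mathbb W_\lambda$ in those degrees. Therefore
$$c(\lambda)=[x^\lambda]\chi_\lambda\Pi\equiv[x^0]\prod_{\gamma>0}(x^\gamma;q)_\infty=1\pmod{q^{k+1}}.\qquad∎$$

## 7. Proof of parts (2)–(4)

Let $\mathfrak m\subset\mathbb Z[[x^{\alpha_0},\dots,x^{\alpha_r}]]$ be the ideal of series without constant term.

**Lemma 11.** *For $\mu\in P$, let $f_\mu\in x^\mu(1+\mathfrak m)$ and $f'_\mu\in x^{-\mu}(1+\mathfrak m)$ be elements of $\mathbb K[P]$. Then*
$$(f_\kappa,f'_\mu)=\delta_{\kappa\mu}\ \text{ for all }\kappa,\mu\iff\sum_\mu f_\mu(x)f'_\mu(y^{-1})=\operatorname{ch}\dot U .$$

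*Proof.* Put $X_{\kappa\nu}=[x^\nu]f_\kappa\Pi$ and $Y_{\nu\mu}=[x^{-\nu}]f'_\mu$. The two conditions say that $XY=1$ and $YX=1$, respectively. Expanded in powers of $q$, both matrices are unitriangular for the order on $\hat P$ defined by $\alpha_0,\dots,\alpha_r$. This order has finite intervals. So all the sums are coefficientwise finite, and such matrices form a group. ∎

**Part (2).** By projectivity, we can write
$$\varepsilon S1_\nu\cong\bigoplus_{\mu\in W\lambda}Y_{\nu\mu}(q)\,B1_\mu$$
with graded multiplicities $Y_{\nu\mu}(q)$. Put $p_\mu=\sum_\nu Y_{\nu\mu}x^{-\nu}$. Then $p_\mu\in x^{-\mu}(1+\mathfrak m)$, and $p_\mu-x^{-\mu}$ involves only weights of norm less than $|\mu|$.

For $\kappa\in W\lambda$, the antipode gives
$$\chi_{-\kappa}=\sum_{\mu\in W\lambda}\operatorname{ch}(1_\kappa B1_\mu)\,p_\mu .$$
So $p_\mu$ is a linear combination of the $\chi_{-\kappa}$ with $\kappa\in W\mu$.

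It follows that $(\chi_\kappa,p_\mu)=\delta_{\kappa\mu}$ for all $\kappa,\mu\in P$. Indeed, if $|\mu|\le|\kappa|$, apply Proposition 10 to $\chi_\kappa$. Otherwise apply it to the characters that make up $p_\mu$. Now Lemma 11 and (5.3) give
$$\operatorname{ch}\dot U=\sum_{\mu\in P}\chi_\mu(x)p_\mu(y^{-1})=\sum_{\lambda\in P_+}\operatorname{ch}(S\varepsilon\otimes_B\varepsilon S)=\sum_{\eta\in P}\operatorname{ch}(\Delta_\eta\otimes_{A_\eta}\Delta'_\eta).\tag{7.1}$$

Enumerate $P=\{\eta_1,\eta_2,\dots\}$ so that each $\Gamma_n=\{\eta_1,\dots,\eta_n\}$ is a lower set. We can arrange that the given sets $\Gamma\setminus\eta$ and $\Gamma$ occur among the $\Gamma_n$. By Proposition 9, multiplication gives surjections
$$\Delta_{\eta_n}\otimes_{A_{\eta_n}}\Delta'_{\eta_n}\twoheadrightarrow J_n:=\ker(\dot U_{\Gamma_n}\to\dot U_{\Gamma_{n-1}}).$$

A product of root vectors with fixed biweight and degree can pass through only finitely many weights. So in that biweight and degree, $\dot U=\dot U_{\Gamma_n}$ for large $n$. Hence $\operatorname{ch}\dot U=\sum_n\operatorname{ch}J_n$. By (7.1), all the surjections are isomorphisms.

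Dualizing, $\mathcal F_\Gamma/\mathcal F_{\Gamma\setminus\eta}\cong(\Delta_\eta\otimes_{A_\eta}\Delta'_\eta)^\vee$, and $\mathcal F_{\preceq\eta}$ maps onto this quotient. By induction on $|\Gamma|$, we get $\mathcal F_\Gamma=\sum_{\nu\in\Gamma}\mathcal F_{\preceq\nu}$. This proves (2).

**Part (3).** By (1) and (2), $J_n1_\nu$ is a sum of shifts of $\Delta_{\eta_n}$, with graded multiplicity $[y^\nu]\operatorname{ch}\bar\Delta'_{\eta_n}$. These are the layers of the required filtration.

In particular, the idempotent ideal $J_n$ is a projective left $\dot U_{\Gamma_n}$-module. Hence $\dot U_{\Gamma_n}\to\dot U_{\Gamma_{n-1}}$ is a homological epimorphism. For a surjection $R\to R'$, this means that $\operatorname{Tor}^R_{>0}(R',R')=0$. Equivalently, restriction is fully faithful on derived categories [GL].

By composition, $\dot U_{\Gamma_n}\to\dot U_\Gamma$ is a homological epimorphism for all large $n$. In each biweight and degree, the bar complexes computing $\operatorname{Tor}(\dot U_\Gamma,\dot U_\Gamma)$ over $\dot U$ and over $\dot U_{\Gamma_n}$ coincide for large $n$. So $\dot U\to\dot U_\Gamma$ is a homological epimorphism too. The argument for right modules is the same.

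**Part (4).** By (1) and (7.1),
$$\operatorname{ch}\dot U=\sum_\eta(q)_\eta^{-1}\operatorname{ch}\bar\Delta_\eta(x)\,\operatorname{ch}\bar\Delta'_\eta(y).\tag{7.2}$$
Lemma 11 then gives
$$\big(\operatorname{ch}\bar\Delta_\eta(x),\ \operatorname{ch}\bar\Delta'_\kappa(x^{-1})\big)=(q)_\eta\,\delta_{\eta\kappa}.\tag{7.3}$$

By definition [C], $E_\eta$ is $x^\eta$ plus $\prec$-lower terms, and the families $E_\eta(x;q,t)$ and $E_\kappa(x^{-1};q^{-1},t^{-1})$ are orthogonal for $\eta\ne\kappa$. The pairing is the constant term against
$$\prod_{\alpha}\frac{1-x^\alpha}{1-tx^\alpha},$$
where $\alpha$ runs over the positive real affine roots. At $t=0$ this product is $\Pi/(q;q)_\infty^r$.

Consider the Gram matrix of the monomials $x^{\eta_m}$ against the $x^{-\eta_n}$. By (7.3), its leading principal minors are nonzero at $t=0$, so they are units in $\mathbb K[[t]]$. The two unitriangular matrices that diagonalize it are therefore unique and regular at $t=0$, where they specialize to those given by (7.3). This proves the character formulas, and (7.2) becomes the stated identity. ∎

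## 8. Proof of part (5)

Nothing above depends on this section. We use Joseph's theorem [J, Theorem 3.4] for semisimple Lie algebras of rank two. It says that the Demazure module generated by an extremal vector $g$ of weight $\mu$ is defined over $U(\mathfrak n)$ by the relations
$$e_\alpha^{\,1+\max(0,-\langle\mu,\alpha^\vee\rangle)}g=0\qquad(\alpha>0).\tag{8.1}$$

**Lemma 12.** *The relations (R) define $\mathbb W_\mu$.*

*Proof.* They hold in $\mathbb W_\mu$ for weight reasons. Let $\widetilde{\mathbb W}_\mu$ be the module they define. We must show that its weights lie in $\Sigma$.

Suppose first that $\mu$ is antidominant. Then $\widetilde{\mathbb W}_\mu$ is a quotient of
$$\big(U(\mathfrak g[z])\otimes_{U(\mathfrak g)}V(\lambda)\big)\big/\,U(\mathcal I)\,z\mathfrak n_-[z]g .$$
This is a $\mathfrak g$-integrable module, because $z\mathfrak n_-[z]g$ is $\mathfrak n_-$-stable. Its weights are $\ge\mu$, so they lie in $\Sigma$. For $\mathfrak g=\mathfrak{sl}_2$, the automorphism exchanging $e_0$ and $e_1$ settles the remaining weights.

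Let $H$ be a plane spanned by real affine roots, and let $\mathfrak r_H$ be the subalgebra generated by the positive real root vectors in $H$. We claim that, for every $\mu$,
$$\text{all weights of }U(\mathfrak r_H)g\subset\widetilde{\mathbb W}_\mu\text{ have norm at most }|\mu|.\tag{8.2}$$
If $\delta\in H$, this is the $\mathfrak{sl}_2$ case. That case implies (8.1) for all positive real affine roots. If $\delta\notin H$, then $\mathfrak r_H$ is a maximal nilpotent subalgebra of a semisimple algebra of rank two, and Joseph's theorem gives (8.2).

By (W1), it remains to pass from $\mu$ to $s_i\mu$ when $n=\langle\mu,\alpha_i^\vee\rangle>0$. The module $\widetilde{\mathbb W}_{s_i\mu}$ is a quotient of $N=U(\mathfrak u_i)\otimes V$, where $V$ is simple with lowest vector $g$ of weight $s_i\mu$. Each relation in (R) for $\mu$ is given by a power $X$ of a real root vector. Let $\bar N$ be the quotient of $N$ by the $\mathfrak p_i$-submodule generated by the vectors $Xe_i^ng$. Since the lemma holds for $\mu$, the module $\bar N$ is a quotient of $\mathcal D_i\mathbb W_\mu$. So its weights lie in $\Sigma$.

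Each $Xe_i^ng$ lies in an $\mathfrak s_i$-stable subspace $U(\mathfrak r_H)g\subset N$ with $\alpha_i\in H$, and its weight has norm greater than $|\mu|$. The lowest weights of the simple summands of $U(\mathfrak s_i)Xe_i^ng$ then also have norm greater than $|\mu|$. By (8.2), these summands vanish in $\widetilde{\mathbb W}_{s_i\mu}$. Hence $\widetilde{\mathbb W}_{s_i\mu}$ is a quotient of $\bar N$. ∎

**Lemma 13.** *Let $w\in W$ and $\tau\le w$, with $\tau\notin W$. Then $\tau\le\tau'<w$ for some $\alpha>0$ and some $\tau'\in C_\alpha(w)\setminus W$.*

*Proof.* For $w=\mathrm{id}$, this holds because the order is generated by reflections. Assume it for $w$, let $s=s_j$ satisfy $sw>w$, and let $\tau\le sw$ with $\tau\notin W$. Apply the hypothesis to $\min(\tau,s\tau)\le w$ to obtain $\tau'\in C_\alpha(w)\setminus W$. By lifting,
$$\tau\le\max(\tau',s\tau')<sw .$$
The middle element lies in $C_\alpha(sw)\setminus W$ if $s\tau'>\tau'$, and also if $w\alpha=\alpha_j$.

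In the remaining case, $\tau\le\tau'=s'w$ for a reflection $s'\notin W$, and $\langle s,s'\rangle$ is a finite dihedral group. On its coset through $w$, the generating relations define the dihedral Bruhat order. Since $\tau'<w<sw$, there is a second element $\tau''$ of the same rank as $w$, and $\tau'<\tau''<sw$. We have $\tau''=s''sw$ for a reflection $s''\ne s$ of the dihedral group. The only reflection of this group lying in $W$ is $s$. So $\tau''\notin W$, and $\tau''$ is the required element. ∎

**The module $\Delta_\eta$.** Write $\eta=w\lambda$ with $w$ longest. The extra relations of $\mathbb D_\eta$ have weights $s_\gamma\eta\succ\eta$, so they hold in $\Delta_\eta$. Conversely, we must show that they kill $\mathbb W_\eta[u\lambda]$ whenever $u\not\le w$.

By Lemma 5, this space is identified with $Av_\tau$, where $\tau=ut_{d(w,u)}\notin W$. By Lemma 13 and (2.1), there is $\alpha>0$ such that either $\tau\le wt_{\alpha^\vee}$, or $w\alpha>0$ and $\tau\le ws_\alpha t_{\alpha^\vee}$. The first alternative contradicts the minimality of $d(w,u)$.

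In the second alternative, $\langle\lambda,\alpha^\vee\rangle>0$ because $w$ is longest. So $\hat e_{-w\alpha}^{\,\langle\lambda,\alpha^\vee\rangle}g$ is one of the extra relations. It maps to a nonzero multiple of $v_{ws_\alpha t_{\alpha^\vee}}$. By Lemma 5, the submodule it generates contains $\mathbb W_\eta[u\lambda]$. Thus $\Delta_\eta=\mathbb D_\eta$.

**The module $\Delta'_\eta$.** By (5.1) and the factorization preceding it, the kernel of $1_\eta S\to\Delta'_\eta$ is generated by the $E_{\eta\kappa}$ with $\kappa\succ\eta$. The Bruhat order is generated by reflections, so it suffices to take $\kappa=s_\gamma\eta$ with $\gamma>0$ and $n=\langle\eta,\gamma^\vee\rangle>0$. Then $E_{\eta\kappa}$ is a nonzero multiple of $1_\eta e_\gamma^n$. Under the antipode, these are exactly the extra relations of $\mathbb U_{-\eta}$.

**The proper versions.** The algebra $z\mathfrak h[z]$ acts on $v_w$ through the power sums, which generate $A$. So its image generates $A_\eta$, and passing to the proper modules adds exactly the relation $z\mathfrak h[z]g=0$. This completes the proof of the Theorem. ∎

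## 9. The formal implication

Theorem A of [FKMO] concerns a general class of graded Lie algebras. It states that if the module category is stratified, then the functions on the corresponding group have a Peter–Weyl filtration. This follows from the classical argument for stratifying ideals [CPS], which we recall.

Let $\Gamma$ be a finite lower set of dominant weights with maximal element $\lambda$. Let $S$ be the quotient of the enveloping algebra by the common annihilator of the modules with composition factors in $\Gamma$. Its restricted dual is the space $\mathcal F_\Gamma$ of their matrix coefficients.

Let $\varepsilon\in S$ be a primitive idempotent for $\lambda$, and put $J=S\varepsilon S$. Then $S\varepsilon$ is the standard module, $\varepsilon S$ is dual to the costandard module, and $J$ is dual to $\mathcal F_\Gamma/\mathcal F_{\Gamma\setminus\lambda}$.

Let $K$ be the kernel of the multiplication map $X=S\varepsilon\otimes_{\varepsilon S\varepsilon}\varepsilon S\to J$. Then $\varepsilon K=0$, so $K$ is an $S/J$-module and $\operatorname{Hom}_S(X,K)=0$. Therefore
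$$\operatorname{Hom}_S(K,K)\hookrightarrow\operatorname{Ext}^1_S(J,K)=\operatorname{Ext}^2_S(S/J,K)=\operatorname{Ext}^2_{S/J}(S/J,K)=0 .$$
The middle equality is the full faithfulness in the definition of a stratified category. Hence $K=0$, and dualizing $X\cong J$ gives Theorem A.

## References

- [BBCKL] M. Bennett, A. Berenstein, V. Chari, A. Khoroshkin, S. Loktev, *Macdonald polynomials and BGG reciprocity for current algebras*, Selecta Math. 20 (2014).
- [BN] J. Beck, H. Nakajima, *Crystal bases and two-sided cells of quantum affine algebras*, Duke Math. J. 123 (2004).
- [C] I. Cherednik, *Nonsymmetric Macdonald polynomials*, Int. Math. Res. Not. (1995).
- [CI] V. Chari, B. Ion, *BGG reciprocity for current algebras*, arXiv:1307.1440.
- [CP] V. Chari, A. Pressley, *Weyl modules for classical and quantum affine algebras*, Represent. Theory 5 (2001).
- [CPS] E. Cline, B. Parshall, L. Scott, *Stratifying endomorphism algebras*, Mem. Amer. Math. Soc. 124 (1996).
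- [FKhM1] E. Feigin, A. Khoroshkin, I. Makedonskyi, *Peter–Weyl, Howe and Schur–Weyl theorems for current groups*, arXiv:1906.03290.
- [FKhM2] E. Feigin, A. Khoroshkin, I. Makedonskyi, *Parahoric Lie algebras and parasymmetric Macdonald polynomials*, arXiv:2311.12673.
- [FKM] E. Feigin, S. Kato, I. Makedonskyi, *Representation theoretic realization of non-symmetric Macdonald polynomials at infinity*, arXiv:1703.04108.
- [FKMO] E. Feigin, A. Khoroshkin, I. Makedonskyi, D. Orr, *Peter–Weyl theorem for Iwahori groups and highest weight categories*, arXiv:2307.02124.
- [FL] G. Fourier, P. Littelmann, *Weyl modules, Demazure modules, KR-modules, crystals, fusion products and limit constructions*, arXiv:math/0509276.
- [FM] E. Feigin, I. Makedonskyi, *Generalized Weyl modules, alcove paths and Macdonald polynomials*, arXiv:1512.03254.
- [FMO1] E. Feigin, I. Makedonskyi, D. Orr, *Generalized Weyl modules and nonsymmetric $q$-Whittaker functions*, Adv. Math. 330 (2018).
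- [FMO2] E. Feigin, I. Makedonskyi, D. Orr, *Nonsymmetric $q$-Cauchy identity and representations of the Iwahori algebra*, preprint (2023).
- [G] H. Garland, *The arithmetic theory of loop algebras*, J. Algebra 53 (1978).
- [GL] W. Geigle, H. Lenzing, *Perpendicular categories with applications to representations and sheaves*, J. Algebra 144 (1991).
- [J] A. Joseph, *On the Demazure character formula*, Ann. Sci. École Norm. Sup. 18 (1985).
- [Kas] M. Kashiwara, *On level-zero representations of quantized affine algebras*, Duke Math. J. 112 (2002).
- [Kat] S. Kato, *Demazure character formula for semi-infinite flag varieties*, arXiv:1605.04953.
- [Lu] G. Lusztig, *Hecke algebras and Jantzen's generic decomposition patterns*, Adv. Math. 37 (1980).
- [N] K. Naoi, *Weyl modules, Demazure modules and finite crystals for non-simply laced type*, arXiv:1012.5480.
- [NS] S. Naito, D. Sagaki, *Level-zero van der Kallen modules and specialization of nonsymmetric Macdonald polynomials at $t=\infty$*, arXiv:1802.06339.
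- [OR] S. Oh, E. Richmond, *The parabolic coset structure of Bruhat intervals in Coxeter groups*, arXiv:2204.11959.
- [OS] D. Orr, M. Shimozono, *Specializations of nonsymmetric Macdonald–Koornwinder polynomials*, J. Algebraic Combin. 47 (2018).
- [So] W. Soergel, *Kazhdan–Lusztig polynomials and a combinatoric for tilting modules*, Represent. Theory 1 (1997).
- [vdK] W. van der Kallen, *Longest weight vectors and excellent filtrations*, Math. Z. 201 (1989).
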